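\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[authoryear,round]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\GapR}{\operatorname{Gap}_{\mathrm R}}
\newcommand{\GapA}{\operatorname{Gap}_{\mathrm A}}
\newcommand{\TV}{\operatorname{TV}}
\newcommand{\cE}{\mathcal E}
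\newcommand{\cD}{\mathcal D}
\newcommand{\cR}{\mathcal R}
\newcommand{\cU}{\mathcal U}
\newcommand{\ip}[2]{\left\langle #1,#2\right\rangle}
\newcommand{\norm}[1]{\left\lVert #1\right\rVert}
\newcommand{\abs}[1]{\left\lvert #1\right\rvert}
\newcommand{\1}{\mathbf 1}
\newcommand{\df}{\mathrm d}

\title{\bf The sharp spectral gap of the Metropolis-adjusted Langevin algorithm with a randomized step size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a target $\pi\propto e^{-U}$ on $\R^d$ whose potential is convex with an $L$-Lipschitz gradient, and run the Metropolis-adjusted Langevin algorithm (MALA) with a fresh step size $h\sim\operatorname{Unif}(0,H)$ at every iteration. For $m$-strongly convex $U$ and $\kappa=L/m$, Qin (2026) obtained a right spectral gap of order at least $[\kappa\sqrt{d(1+\log d+\log\kappa)}]^{-1}$. We remove both the logarithmic factor and the assumption of strong convexity. Let $\lambda\geq m$ be the Poincar\'e gap of $\pi$. For every such target and every $H\leq1/(L\sqrt d)$, the absolute spectral gap lies between two universal multiples of $\lambda H$. In particular, $H=1/(L\sqrt d)$ gives a gap of order at least
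\[
\frac1{\kappa\sqrt d}.
\]
For $d\geq3$ we determine the worst-case gap over the strongly convex class, up to universal constants, for all $\kappa\geq1$ and all $H>0$. For $d\geq2$ we show that the best worst-case gap over all step-size distributions is of order $1/\max\{(\kappa-1)\sqrt d,\kappa d^{1/3}\}$. A uniform step size attains this rate when $\kappa$ is bounded away from~1, and a uniform value of $\sqrt h$ attains it for every $\kappa$. Without convexity, the gap can vanish for all step-size distributions even when $\lambda>0$. The proof uses Gaussian localization, a step scale that depends on the current state, and a weighted Poincar\'e inequality.
\end{abstract}

\section{Introduction}

The Metropolis-adjusted Langevin algorithm (MALA) is a basic gradient-based method of Markov chain Monte Carlo. To sample from a distribution $\pi\propto e^{-U}$ on $\R^d$, it moves from $x$ to the candidate
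\[
Y=x-h\nabla U(x)+\sqrt{2h}\,Z,\qquad Z\sim N_d(0,I_d),
\]
subject to a Metropolis--Hastings test \citep{RobertsTweedie1996}. Suppose for the moment that $U$ is $m$-strongly convex with an $L$-Lipschitz gradient, and put $\kappa=L/m$. From a warm start, a suitably tuned chain mixes in $\kappa\sqrt d$ steps, ignoring logarithms \citep{ChewiEtAl2021,WuSchmidlerChen2022}.

The spectral gap is a more demanding criterion. It governs the asymptotic variance of every square-integrable observable, and it is sensitive to regions of arbitrarily small probability in which the chain is trapped. For a fixed step size and a fixed $\kappa>1$, such regions limit the worst-case gap to order $(\log d)/d$ \citep{LeeShenTian2021a,Qin2026a}.

\Citet{Qin2026a} discovered that a random step size overcomes this obstruction. Write $P_h$ for the MALA kernel, and let
\[
\overline P_H=\frac1H\int_0^HP_h\,\df h .
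\]
With $p_\star=1+\log d+\log\kappa$, Theorem~2.1 of that paper bounds the right spectral gap by
\begin{equation}\label{eq:qin}
\GapR(\overline P_H)\geq c\,\frac mH\min\left\{H,\frac1L\max\left\{\frac1{\sqrt{p_\star(d+p_\star)}},\frac1d\right\}\right\}^2 .
\end{equation}
A suitable $H$ then gives order $(\kappa\sqrt{d\,p_\star})^{-1}$. This leaves open the true order of the gap, the possibility of a better step-size distribution, and the role of strong convexity. We address all three.

Let $U$ be convex, allow $m=0$, and let $\lambda\geq m$ be the Poincar\'e gap of $\pi$. Theorem~\ref{thm:main} states that, for every $H>0$, the absolute spectral gap satisfies
\begin{equation}\label{eq:intro-main}
\GapA(\overline P_H)\geq c\,\frac\lambda H\min\{H,H_\star\}^2,
\qquad
H_\star=\frac1{\max\{\sqrt{L(L-m)d},\,Ld^{1/3}\}}\geq\frac1{L\sqrt d}.
\end{equation}
Thus $H=1/(L\sqrt d)$ yields a gap of at least $c/(\kappa\sqrt d)$. This choice does not involve $m$, and the chain need not be made lazy. The result is sharp in the following senses.
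\begin{itemize}[leftmargin=2em]
\item If $H\leq1/(L\sqrt d)$, the gap is of order $\lambda H$ for each individual target (Corollary~\ref{cor:each-target}).
\item For $d\geq3$, the bound \eqref{eq:intro-main} with $\lambda=m$ is the order of the worst-case gap for all $0<m\leq L$ and all $H$ (Corollary~\ref{cor:minimax}).
\item For $d\geq2$, the best worst-case gap over all step-size distributions has order
\[
\frac1{\max\{(\kappa-1)\sqrt d,\ \kappa d^{1/3}\}},
\]
even if the distribution may depend on the target (Corollary~\ref{cor:minimax}). Uniform randomization is therefore optimal when $\kappa$ is bounded away from~1. For nearly Gaussian targets it can lose a factor $d^{1/12}$, which is recovered by drawing $\sqrt h$ uniformly (Theorem~\ref{thm:optimal-law}).
\item Convexity cannot be dropped (Proposition~\ref{prop:nonconvex}).
\end{itemize}
We obtain \eqref{eq:intro-main} from a comparison between $\overline P_H$ and the Langevin diffusion that holds for each test function. The comparison also improves the mixing-time and variance bounds that follow from \eqref{eq:qin}; see Corollaries~\ref{cor:mixing} and~\ref{cor:variance}.

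The logarithm in \eqref{eq:qin} arises because the flow out of a set is estimated at a single step scale. The region where that scale is poorly accepted is discarded, so its mass must be smaller than the flow, and hence polynomially small in $\kappa d$. We instead give each \emph{state} its own scale, and discard nothing. The overlap of nearby transitions lets us approximate a test function by a Lipschitz function whose gradient is controlled pointwise. The cost of using small steps at bad states appears as a weight with exponential tails, and a strongly log-concave measure tolerates such a weight in its Poincar\'e inequality. To apply this argument to every log-concave target, we first write the MALA proposal as an exact mixture of proposals for targets of condition number at most two.

\subsection*{Relation to existing work}

The closest work is \citet{Qin2026a}. To our knowledge \eqref{eq:qin} is the best previous bound, and it is the one applied in \citet{Qin2026b}. We take from \citet{Qin2026a} the idea of combining dyadic step scales. We also adapt two of its acceptance arguments. One is a uniform bound for small steps based on cocoercivity. The other is a stationary bound based on Girsanov's theorem and the decomposition of \citet{LyonsZheng1988}; it builds on the diffusion comparison of \citet{ChewiEtAl2021}. General properties of randomized step sizes are studied by \citet{Grazzi2026}, fixed-step gaps by \citet{LiuTong2026}, and warm-start mixing under isoperimetry by \citet{ChenGatmiry2023}. The exponent $1/3$ is familiar from optimal scaling \citep{RobertsRosenthal1998} and from warm-start mixing for Gaussian targets \citep{ChewiEtAl2021}.

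Our hard targets include a cosine-perturbed Gaussian of the kind used by \citet{ChewiEtAl2021}, \citet{LeeShenTian2021a}, \citet{WuSchmidlerChen2022}, and \citet{Qin2026a}. Here one target has to defeat all step sizes at once, with no logarithmic loss. We achieve this by tensorizing a Hellinger affinity.

Conditioning on a Gaussian observation underlies the proximal sampler \citep{LeeShenTian2021b,ChenChewiSalimWibisono2022} and localization schemes \citep{ChenEldan2022}; see \citet{Qin2026b} for related mixture decompositions. Our local proposals are of the preconditioned Crank--Nicolson Langevin type \citep{CotterEtAl2013}. Their comparison with MALA is an instance of the ordering of auxiliary and marginal samplers in \citet{Titsias2018}. Close coupling is a standard tool for Metropolis chains \citep{DwivediEtAl2019,AndrieuEtAl2024}, and state-dependent scales occur in the analysis of hit-and-run \citep{Lovasz1999}. The pointwise inequality that we extract from close coupling resembles the definition of a gradient in \citet{Hajlasz1996}. The weighted Poincar\'e inequality belongs to the theory of Gaussian Sobolev embeddings \citep{CianchiPick2009,MartinMilman2009}, and we include a short proof of the form needed.

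\subsection*{Organization}

Section~\ref{sec:main} presents the lower bounds, the matching upper bounds, and their consequences. Section~\ref{sec:ingredients} sets out the tools, and Section~\ref{sec:main-proof} combines them. The Appendices treat the hard targets and the technical estimates.

\section{Setup and Main Results}\label{sec:main}

Let $d\geq1$, $L\in(0,\infty)$, and $m\in[0,L]$. Denote by $\cU(d,m,L)$ the class of $U\in C^1(\R^d)$ such that
\begin{equation}\label{eq:assumptions}
e^{-U}\text{ is integrable},\qquad
U-\tfrac m2\norm{\cdot}^2\text{ is convex},\qquad
\nabla U\text{ is $L$-Lipschitz}.
\end{equation}
Except in Proposition~\ref{prop:nonconvex}, we assume $U\in\cU(d,m,L)$. The target is $\pi\propto e^{-U}$, and $\kappa=L/m$ when $m>0$. A distribution and its density share a symbol. The letters $c,C$ denote positive universal constants that may change between occurrences.

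Let $\lambda$ be the largest number such that $\lambda\Var_\pi(F)\leq\int\norm{\nabla F}^2\df\pi$ for all Lipschitz $F$. Then $\lambda>0$ \citep{Bobkov1999} and $\lambda\geq m$ \citep{BGL2014}. Moreover, $\lambda\leq L$. Indeed, for $X\sim\pi$, integration by parts gives $\Cov(X_1,\partial_1U(X))=1$ and $\E[(\partial_1U(X))^2]\leq L$, so $\Var(X_1)\geq1/L$.

Write $q_h(x,\cdot)$ for the density of $N_d(x-h\nabla U(x),2hI_d)$. The kernel $P_h$ proposes $y\sim q_h(x,\cdot)$, accepts it with probability
\[
1\wedge\frac{\pi(y)q_h(y,x)}{\pi(x)q_h(x,y)},
\]
and otherwise stays at $x$. For a probability measure $\nu$ on $(0,\infty)$, put $P_\nu=\int P_h\,\nu(\df h)$. The choice $\nu=\operatorname{Unif}(0,H)$ gives $\overline P_H$. All of these kernels are $\pi$-reversible. For such a kernel $P$, let $\cE_P(f,f)=\frac12\iint[f(x)-f(y)]^2\pi(\df x)P(x,\df y)$, and define
\[
\GapR(P)=\inf_f\cE_P(f,f),\qquad \GapA(P)=1-\sup_f\norm{Pf}_{L^2(\pi)},
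\]
where $f$ ranges over functions of mean zero and variance one. One always has $\GapA\leq\GapR$.

We compare the chain with the Langevin diffusion through the functional
\[
\cR(f)=\inf_F\left\{L\norm{f-F}_{L^2(\pi)}^2+\int\norm{\nabla F}^2\df\pi\right\},\qquad f\in L^2(\pi),
\]
where the infimum is over bounded Lipschitz $F$. It may be viewed as the Dirichlet form of the diffusion with its spectrum capped at $L$. Since $\Var_\pi(f)\leq2\norm{f-F}_{L^2(\pi)}^2+2\Var_\pi(F)$ and $\lambda\leq L$,
\begin{equation}\label{eq:R-variance}
\cR(f)\geq\frac\lambda2\Var_\pi(f).
\end{equation}
Two step scales will appear:
\[
H_\star=\frac1{\max\{\sqrt{L(L-m)d},\,Ld^{1/3}\}},
\qquad
h_\star=\frac1{\max\{(L-m)\sqrt d,\,Ld^{1/3}\}}.
\]
They satisfy $1/(L\sqrt d)\leq H_\star\leq h_\star$. If $m\leq L/2$, both are at most $2/(L\sqrt d)$.

\begin{theorem}\label{thm:main}
For a universal constant $c_0>0$, every $U\in\cU(d,m,L)$ and every $H>0$ satisfy
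\begin{equation}\label{eq:main-gap}
\GapR(\overline P_H)\geq\GapA(\overline P_H)\geq c_0\frac\lambda H\min\{H,H_\star\}^2 .
\end{equation}
More precisely, for all $f\in L^2(\pi)$,
\begin{equation}\label{eq:main-comparison}
\norm f_{L^2(\pi)}^2-\norm{\overline P_Hf}_{L^2(\pi)}^2\geq\frac{4c_0}H\min\{H,H_\star\}^2\,\cR(f).
\end{equation}
\end{theorem}

Because $\lambda\geq m$ and $H_\star\geq1/(L\sqrt d)$, the theorem contains \eqref{eq:qin}. Up to the endpoint $1/(L\sqrt d)$, it identifies the gap of every target.

\begin{corollary}\label{cor:each-target}
If $0<H\leq1/(L\sqrt d)$, then
\[
c_0\lambda H\leq\GapA(\overline P_H)\leq\GapR(\overline P_H)\leq C\lambda H .
\]
In particular, if $m>0$ and $H=1/(L\sqrt d)$, then $\GapA(\overline P_H)\geq c_0/(\kappa\sqrt d)$.
\end{corollary}

\begin{proof}
Only the upper bound needs an argument. Since $\pi$ is log-concave, a theorem of \citet{Milman2009} provides a $1$-Lipschitz $f$ with $\Var_\pi(f)\geq c/\lambda$. Let $\df X_t=-\nabla U(X_t)\df t+\sqrt2\,\df B_t$ with $X_0\sim\pi$. The spectral theorem for this diffusion gives $\E[(F(X_t)-F(X_0))^2]\leq2t\int\norm{\nabla F}^2\df\pi$ for Lipschitz $F$. In particular, $\E\norm{X_t-X_0}^2\leq2td$. For $h\leq H$, the MALA proposal $Y=X_0-h\nabla U(X_0)+\sqrt2B_h$ therefore satisfies
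\[
\bigl(\E\norm{Y-X_h}^2\bigr)^{1/2}\leq L\int_0^h\sqrt{2td}\,\df t\leq\sqrt{2h}.
\]
Hence $\cE_{P_h}(f,f)\leq\frac12\E[(f(Y)-f(X_0))^2]\leq4h$. Average over $h$ and divide by $\Var_\pi(f)$.
\end{proof}

\begin{remark}
By the recent resolution of the Kannan--Lov\'asz--Simonovits conjecture \citep[see][]{BKL2026,BK2026}, $1/\lambda$ is within a universal factor of the operator norm of the covariance matrix of $\pi$. The gap in Corollary~\ref{cor:each-target} is then of order $H/\norm{\Cov(\pi)}_{\mathrm{op}}$. None of our proofs uses this fact.
\end{remark}

When $m$ is close to $L$, the scale $h_\star$ can be much larger than $H_\star$. It is reached by a distribution that puts more weight on small steps.

\begin{theorem}\label{thm:optimal-law}
Let $\nu_\star$ be the law of $h$ when $\sqrt h\sim\operatorname{Unif}(0,\sqrt{h_\star})$. Then $\GapA(P_{\nu_\star})\geq c\lambda h_\star$ for every $U\in\cU(d,m,L)$.
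\end{theorem}

The next proposition, proved in Appendix~\ref{app:hard}, supplies the matching upper bounds. In each part, the potential is chosen before the step-size distribution.

\begin{proposition}\label{prop:ceiling}
Let $0<m\leq L$.
\begin{enumerate}[label=(\roman*)]
\item Let $d\geq2$, and put $\beta=3/2$ if $d=2$ and $\beta=3$ otherwise. There is a smooth $U\in\cU(d,m,L)$ such that, for every $\nu$,
\[
\GapR(P_\nu)\leq Cm\int h\min\{1,(h_\star/h)^\beta\}\,\nu(\df h).
\]
\item Let $d\geq3$ and $m<L$. There is a smooth $U\in\cU(d,m,L)$ such that, for every $H>0$,
\[
\GapR(\overline P_H)\leq\frac C{H(L-m)d}.
\]
\end{enumerate}
\end{proposition}

\begin{corollary}\label{cor:minimax}
Let $0<m\leq L$, let $\operatorname{Gap}$ stand for either $\GapR$ or $\GapA$, and let $U$ range over $\cU(d,m,L)$.
\begin{enumerate}[label=(\roman*)]
\item For $d\geq3$ and every $H>0$,
\[
c\,\frac mH\min\{H,H_\star\}^2\leq\inf_U\operatorname{Gap}(\overline P_H)\leq C\,\frac mH\min\{H,H_\star\}^2 .
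\]
\item For $d\geq2$,
\[
c\,mh_\star\leq\sup_\nu\inf_U\operatorname{Gap}(P_\nu)\leq\inf_U\sup_\nu\operatorname{Gap}(P_\nu)\leq C\,mh_\star,
\]
where $mh_\star=1/\max\{(\kappa-1)\sqrt d,\kappa d^{1/3}\}$.
\end{enumerate}
\end{corollary}

\begin{proof}
The lower bounds come from Theorems~\ref{thm:main} and~\ref{thm:optimal-law}. The integrand in Proposition~\ref{prop:ceiling}(i) is at most $h_\star$, which proves (ii). For $d\geq3$, integration against the uniform law gives
\[
\inf_U\GapR(\overline P_H)\leq C\frac mH\min\{H,h_\star\}^2 .
\]
This proves (i) if $\kappa\geq2$, since then $h_\star\leq2H_\star$. It also proves (i) if $H_\star=1/(Ld^{1/3})$, since then $h_\star=H_\star$. In the remaining case, $L<2m$ and $H_\star^2=1/[L(L-m)d]$. The last display is at most $CmH$, and Proposition~\ref{prop:ceiling}(ii) gives the bound $CmH_\star^2/H$.
\end{proof}

We do not determine the worst-case gap of $\overline P_H$ for large $H$ when $d\leq2$, or the optimal step-size distribution when $d=1$.

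Since \eqref{eq:main-gap} allows $m=0$, one may ask whether a Poincar\'e inequality and a Lipschitz gradient are enough. The answer is negative, as shown in Appendix~\ref{app:hard}.

\begin{proposition}\label{prop:nonconvex}
There is a nonconvex $U\in C^1(\R)$ with $1$-Lipschitz derivative such that $e^{-U}$ is integrable, $\lambda>0$, and $\GapR(P_\nu)=0$ for every $\nu$.
\end{proposition}

We turn to two applications of \eqref{eq:main-comparison}. Let $\TV$ denote total variation distance, and let $n_{\mathrm{mix}}(P,\mu,\epsilon)$ be the least $n$ with $\TV(\mu P^n,\pi)\leq\epsilon$.

\begin{corollary}\label{cor:mixing}
Let $m>0$, $H=1/(L\sqrt d)$, and $0<\epsilon\leq1/2$. Suppose that $\df\mu/\df\pi\in L^2(\pi)$, and put $\ell_\mu=\log[e+\Var_\pi(\df\mu/\df\pi)]$. Then
\[
n_{\mathrm{mix}}(\overline P_H,\mu,\epsilon)\leq C\sqrt d\left(\ell_\mu+\kappa\log\frac{\ell_\mu}\epsilon\right).
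\]
\end{corollary}

\begin{proof}
We follow the spectral-profile method of \citet{GMT2006}. Let $f$ be a probability density with respect to $\pi$, with variance $v<\infty$. We claim that
\begin{equation}\label{eq:nash}
\cR(f)\geq c\,v\min\{L,m\log(e+v)\}.
\end{equation}
Put $N=1+v=\int f^2\df\pi$. By \eqref{eq:R-variance}, we may assume $N\geq5^{12}$. The set $S=\{f>N/4\}$ satisfies $\pi(S)\leq4/N$ and $\int_Sf^2\df\pi\geq3N/4$. Consider any $F$ in the definition of $\cR(f)$. If $\norm{f-F}_{L^2(\pi)}^2\geq N/16$, the first term in that definition is at least $LN/16$. Otherwise, $\int_SF^2\df\pi\geq N/3$ and $\int F^2\df\pi\leq2N$. Take $\psi=(\log N)\1_S$, so that $\int e^\psi\df\pi\leq5$. The logarithmic Sobolev inequality for $m$-strongly log-concave measures \citep{BGL2014} and the variational formula for entropy give
\[
\frac2m\int\norm{\nabla F}^2\df\pi\geq\Ent_\pi(F^2)\geq\int F^2\psi\,\df\pi-(\log5)\int F^2\df\pi\geq\frac{N\log N}6 .
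\]
This proves \eqref{eq:nash}.

By reversibility, $\mu\overline P_H^{\,n}$ has density $\overline P_H^{\,n}(\df\mu/\df\pi)$. Denote its variance by $v_n$. Then \eqref{eq:main-comparison} and \eqref{eq:nash} yield
\[
v_{n+1}\leq v_n\exp\left[-\frac c{\sqrt d}\min\left\{1,\frac{\log(e+v_n)}\kappa\right\}\right].
\]
Hence $\log v_n\leq\kappa$ after at most $C\sqrt d\,\ell_\mu$ steps. While $1\leq\log v_n\leq\kappa$, each step multiplies $\log v_n$ by at most $1-c/(\kappa\sqrt d)$, so this phase lasts at most $1+C\kappa\sqrt d\log\ell_\mu$ steps. A further $C\kappa\sqrt d\log(1/\epsilon)$ steps give $v_n\leq\epsilon^2$. Finally, $\TV(\mu\overline P_H^{\,n},\pi)\leq\sqrt{v_n}/2$.
\end{proof}

The corresponding bound of \citet{Qin2026a} concerns the lazy chain and has order $\kappa\sqrt{d\,p_\star}\,[\ell_\mu+\log(1/\epsilon)]$. In Corollary~\ref{cor:mixing}, $\kappa$ multiplies only the logarithm of $\ell_\mu$. For instance, the Gaussian start with covariance $L^{-1}I_d$ centered at the mode has $\df\mu/\df\pi\leq\kappa^{d/2}$, and the bound becomes $d^{3/2}+\kappa\sqrt d$ up to logarithms. We do not claim that the term $\sqrt d\,\ell_\mu$ is optimal.

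For the second application, let $\sigma_P^2(f)=\lim_nn^{-1}\Var(\sum_{k<n}f(X_k))$ for a stationary chain with kernel $P$. Define $\norm f_{-1}$ as the supremum of $\Cov_\pi(f,F)$ over Lipschitz $F$ with $\int\norm{\nabla F}^2\df\pi\leq1$. The quantity $2\norm f_{-1}^2$ is the asymptotic variance of $f$ under the Langevin diffusion.

\begin{corollary}\label{cor:variance}
Let $H=1/(L\sqrt d)$. For every $f\in L^2(\pi)$,
\[
\sigma_{\overline P_H}^2(f)\leq C\sqrt d\left[\Var_\pi(f)+L\norm f_{-1}^2\right]\leq\frac{2CL\sqrt d}\lambda\Var_\pi(f).
\]
\end{corollary}

\begin{proof}
Write $P=\overline P_H$ and $f_0=f-\int f\df\pi$. The spectral formula of \citet{KipnisVaradhan1986} gives
\[
\sigma_P^2(f)\leq2\ip{f_0}{(I-P)^{-1}f_0}_{L^2(\pi)}=2\sup_{g:\,\Var_\pi(g)>0}\frac{\Cov_\pi(f,g)^2}{\cE_P(g,g)} .
\]
Since $2(I-P)\geq I-P^2$, \eqref{eq:main-comparison} implies $\cE_P(g,g)\geq2c_0H\cR(g)$. Splitting $g=(g-F)+F$ and applying Cauchy--Schwarz gives $\Cov_\pi(f,g)^2\leq[L^{-1}\Var_\pi(f)+\norm f_{-1}^2]\cR(g)$. This proves the first inequality. The second follows from $\norm f_{-1}^2\leq\Var_\pi(f)/\lambda$ and $\lambda\leq L$.
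\end{proof}

\section{Ingredients of the Proof of Theorem~\ref{thm:main}}\label{sec:ingredients}

The change of variable $x\mapsto\sqrt L\,x$ multiplies all step sizes by $L$ and divides $m$, $\lambda$, and $\cR$ by $L$. We may therefore take $L=1$ in this section and the next. Set
\[
\delta=\max\{1-m,d^{-1/3}\}\in(0,1],\qquad b_0=\frac1{100}.
\]
In this notation,
\begin{equation}\label{eq:scales}
H_\star^2=\frac1{\delta d},\qquad
h_\star=\min\left\{\frac1{\delta\sqrt d},\frac1{d^{1/3}}\right\},\qquad
\max\left\{h_\star^3,\frac{h_\star}{\sqrt d}\right\}\leq H_\star^2 .
\end{equation}

Let $K$ be a Metropolis--Hastings kernel with target density $\varpi$ and proposal density $q$. Its \emph{accepted-move density} $k$ is defined by
\[
\varpi(x)k(x,y)=\min\{\varpi(x)q(x,y),\varpi(y)q(y,x)\}.
\]
For bounded Borel $f,g$, put
\[
\cD_K(f,g)=\iint[f(x)-g(y)]^2\,\varpi(x)k(x,y)\,\df x\,\df y .
\]
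Allowing $g\neq f$ is what gives access to the absolute gap. Indeed, for $g=P_\nu f$, expanding the square and using reversibility shows that
\begin{equation}\label{eq:two-function}
\norm f_{L^2(\pi)}^2-\norm{P_\nu f}_{L^2(\pi)}^2
=\iint[f(x)-g(y)]^2\pi(\df x)P_\nu(x,\df y)
\geq\int\cD_{P_h}(f,g)\,\nu(\df h).
\end{equation}

Lemma~\ref{lem:localization} below replaces $\pi$ by well-conditioned targets. Proposition~\ref{prop:overlap} gives close coupling for those targets at each scale. Theorem~\ref{thm:aggregation} then combines the scales by means of Proposition~\ref{prop:weighted} and Lemma~\ref{lem:lipschitz}.

\subsection{Gaussian localization}

Call $V$ a \emph{local potential} if $V=\frac12\norm\cdot^2+\Psi$, where $\Psi$ is convex with a $\delta$-Lipschitz gradient. For such a $V$ and $0<h\leq1$, let $K_h^V$ be the Metropolis--Hastings kernel with target $\varpi\propto e^{-V}$ and proposal
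\begin{equation}\label{eq:local-proposal}
Q_h^V(x,\cdot)=N_d\bigl(x-h\nabla V(x),\sigma_h^2I_d\bigr),\qquad\sigma_h^2=2h-\delta h^2 .
\end{equation}
The variance is slightly below that of MALA, which makes the following decomposition exact.

Let $X\sim\pi$ and $W=X+\delta^{-1/2}\xi$, with an independent $\xi\sim N_d(0,I_d)$. Given $W=w$, the law of $X$ is $\pi_w\propto e^{-V_w}$, where
\[
V_w(x)=U(x)+\frac\delta2\norm{x-w}^2 .
\]
Each $V_w$ is a local potential. To see this, note that $\Psi_0=U-\frac{1-\delta}2\norm\cdot^2$ and $\frac\delta2\norm\cdot^2-\Psi_0$ are both convex. Hence $\nabla\Psi_0$ is $\delta$-Lipschitz \citep[Theorem~2.1.5]{Nesterov2004}, and $V_w-\frac12\norm\cdot^2$ differs from $\Psi_0$ by an affine function. Abbreviate $K_h^{V_w}$ to $K_h^w$.

\begin{lemma}\label{lem:localization}
For $0<h\leq1$ and bounded Borel $f,g$,
\[
\cD_{P_h}(f,g)\geq\E\bigl[\cD_{K_h^W}(f,g)\bigr],\qquad\E\bigl[\Var_{\pi_W}(f)\bigr]\geq\cR(f).
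\]
\end{lemma}

\begin{proof}
Given $(X,W)$, draw $Y\sim Q_h^{V_W}(X,\cdot)$. Then $Y=X-h\nabla U(X)+h\sqrt\delta\,\xi+\sigma_hZ$, with $Z$ an independent standard Gaussian vector. Since $\delta h^2+\sigma_h^2=2h$, the pair $(X,Y)$ has density $\pi(x)q_h(x,y)$. Writing $q_h^w$ for the density of $Q_h^{V_w}$, we obtain
\[
\pi(x)q_h(x,y)=\E\bigl[\pi_W(x)q_h^W(x,y)\bigr].
\]
The minimum of two expectations is at least the expectation of the minimum, so the first inequality follows.

Next, let $\psi(w)=\int f\df\pi_w$ and $F(x)=\E[\psi(x+\delta^{-1/2}\xi)]$. Then
\[
\E[\Var_{\pi_W}(f)]=\E\bigl[(f(X)-\psi(W))^2\bigr]=\norm{f-F}_{L^2(\pi)}^2+\E[\Var(\psi(W)\mid X)].
\]
For a unit vector $n$, differentiating the Gaussian density gives
\[
\ip n{\nabla F(x)}=\sqrt\delta\,\Cov\bigl(\ip n\xi,\psi(x+\delta^{-1/2}\xi)\bigr).
\]
Thus $F$ is bounded and Lipschitz, and $\norm{\nabla F(x)}^2\leq\Var(\psi(W)\mid X=x)$ because $\delta\leq1$. This proves the second inequality.
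\end{proof}

\subsection{Close coupling}

The next result is proved in Appendix~\ref{app:overlap}. It gives overlap on a whole ball around each good point, including at points of the ball that are not themselves good.

\begin{proposition}\label{prop:overlap}
Let $V$ be a local potential, let $\varpi\propto e^{-V}$, and let $0<h\leq b_0h_\star$. Denote the accepted-move density of $K_h^V$ by $k_h$. There is a Borel set $G_h$ such that
\begin{equation}\label{eq:exceptional}
\varpi(G_h^c)\leq C\exp[-c(h_\star/h)^2]
\end{equation}
and
\[
z\in G_h,\quad\max\{\norm{x-z},\norm{y-z}\}\leq\frac{\sqrt h}{16}
\quad\Longrightarrow\quad
\int\min\{k_h(x,u),k_h(y,u)\}\,\df u\geq\frac14 .
\]
If $h\leq b_0H_\star^2$, one can take $G_h=\R^d$.
\end{proposition}

\subsection{Weighted Poincar\'e inequality}

We call $\varpi\propto e^{-V}$ \emph{$1$-strongly log-concave} if $V-\frac12\norm\cdot^2$ is a finite convex function on $\R^d$. For such a measure, the Poincar\'e inequality survives division of the squared gradient by an exponentially integrable weight. Appendix~\ref{app:weighted} contains the proof.

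\begin{proposition}\label{prop:weighted}
Let $\varpi$ be $1$-strongly log-concave. Let $\omega>0$ be a Borel function with $\int e^{\omega/B}\df\varpi\leq2$ for some $B>0$. Then every bounded Lipschitz $F$ satisfies
\[
\Var_\varpi(F)\leq CB\int\frac{\norm{\nabla F}^2}\omega\,\df\varpi .
\]
\end{proposition}

\subsection{Lipschitz approximation}

The following lemma takes the place of Cheeger's inequality in our argument. Its constants do not depend on the dimension. It is proved in Appendix~\ref{app:lipschitz}.

\begin{lemma}\label{lem:lipschitz}
Let $\rho:\R^d\to(0,\infty)$ be $1$-Lipschitz with $\inf\rho>0$. Let $f$ and $\eta\geq0$ be bounded Borel functions such that
\[
\norm{x-y}\leq\rho(x)/2\quad\Longrightarrow\quad\abs{f(x)-f(y)}\leq\eta(x)+\eta(y).
\]
Then there is a bounded Lipschitz $F$ with $\abs{F-f}\leq\eta$ everywhere and $\norm{\nabla F}\leq6\eta/\rho$ almost everywhere.
\end{lemma}

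\subsection{Aggregation of step scales}

\begin{theorem}\label{thm:aggregation}
Let $\varpi$ be $1$-strongly log-concave, let $\tau\in(0,1]$ and $A\geq1$, and put $\rho_j=\sqrt{2^{-j}\tau}/16$. Let $K_0,\dots,K_J$ be Metropolis--Hastings kernels for $\varpi$, with accepted-move densities $k_0,\dots,k_J$. Suppose that $G_0,\dots,G_J$ are Borel sets with $G_J=\R^d$ and $\varpi(G_j^c)\leq A\exp(-4^j/A)$. Suppose also that
\[
\int\min\{k_j(x,u),k_j(y,u)\}\,\df u\geq\frac14
\]
whenever $x$ and $y$ lie within distance $\rho_j$ of a common point of $G_j$. Then, for bounded Borel $f,g$,
\[
\tau\Var_\varpi(f)\leq C_A\sum_{j=0}^J\max\{2^{-j},\tau\}\,\cD_{K_j}(f,g),
\]
where $C_A$ depends only on $A$.
\end{theorem}

\begin{proof}
Define the local radius and the associated weight by
\[
\rho(x)=\sup\{\rho_j-\norm{x-z}:0\leq j\leq J,\ z\in G_j\},\qquad\omega(x)=[\rho_0/\rho(x)]^4 .
\]
The function $\rho$ is $1$-Lipschitz, takes values in $[\rho_J,\rho_0]$, and is at least $\rho_j$ on $G_j$. Thus $1\leq\omega\leq4^J$ and $\{\omega>4^j\}\subseteq G_j^c$. It follows that $\varpi(\omega>t)\leq Ae^{-t/(4A)}$ for all $t\geq1$. Hence $\int e^{\omega/B}\df\varpi\leq2$ for some $B$ depending only on $A$.

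Put
\[
\Gamma_j(x)=\int[f(x)-g(u)]^2k_j(x,u)\,\df u,\qquad\Gamma=\sum_{j=0}^J\max\{2^{-j},\tau\}\,\Gamma_j .
\]
The sum in the statement equals $\int\Gamma\,\df\varpi$. Let $\norm{x-y}\leq\rho(x)/2$, and choose $j$ and $z\in G_j$ with $\rho_j-\norm{x-z}\geq\frac34\rho(x)$. Both $x$ and $y$ are within $\rho_j$ of $z$. Apply Minkowski's inequality to $f(x)-f(y)=[f(x)-g(u)]-[f(y)-g(u)]$ in the $L^2$ space of the measure $\min\{k_j(x,u),k_j(y,u)\}\df u$. This gives
\[
\abs{f(x)-f(y)}\leq2\sqrt{\Gamma_j(x)}+2\sqrt{\Gamma_j(y)} .
\]
Both $\rho(x)$ and $\rho(y)$ are at most $\frac32\rho(x)\leq2\rho_j$. At either point, therefore, $2^j=(\rho_0/\rho_j)^2\leq4\sqrt\omega$ and
\[
\Gamma_j\leq\min\{2^j,\tau^{-1}\}\,\Gamma\leq4\min\{\sqrt\omega,\tau^{-1}\}\,\Gamma .
\]
Consequently, Lemma~\ref{lem:lipschitz} applies with $\eta^2=16\min\{\sqrt\omega,\tau^{-1}\}\Gamma$. Since $\rho^2\sqrt\omega=\rho_0^2=\tau/256$, the resulting function $F$ satisfies
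\[
(f-F)^2\leq\frac{16\Gamma}\tau,\qquad
\frac{\norm{\nabla F}^2}\omega\leq\frac{576\,\Gamma}{\rho^2\sqrt\omega}\leq\frac{C\Gamma}\tau
\quad\text{almost everywhere}.
\]
Now use $\Var_\varpi(f)\leq2\int(f-F)^2\df\varpi+2\Var_\varpi(F)$ and Proposition~\ref{prop:weighted}.
\end{proof}

\section{Proof of the Main Theorems}\label{sec:main-proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:optimal-law}]
Recall that $L=1$. The functional $\sqrt{\cR}$ is a seminorm dominated by the $L^2(\pi)$ norm, so it is continuous on $L^2(\pi)$. It is therefore enough to treat bounded Borel $f$.

\medskip
\noindent{\it Part 1: A dyadic ladder of step sizes.}

Fix $0<\tau\leq b_0h_\star$, and let $J=J(\tau)$ be the least nonnegative integer with $2^{-J}\tau\leq b_0H_\star^2$. By minimality,
\begin{equation}\label{eq:J}
J=0\qquad\text{or}\qquad2^{-J}>\frac{b_0H_\star^2}{2\tau}.
\end{equation}
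For each $w$, apply Proposition~\ref{prop:overlap} to $V_w$ and the step sizes $2^{-j}\tau$, $0\leq j\leq J$. The $j$th exceptional set has $\pi_w$-measure at most $C\exp(-c4^j)$, and the last one is empty. Thus Theorem~\ref{thm:aggregation} applies to $\pi_w$ and the kernels $K^w_{2^{-j}\tau}$ with a universal $A$. Averaging its conclusion over $W$ and using Lemma~\ref{lem:localization}, we find that
\begin{equation}\label{eq:ladder}
\sum_{j=0}^{J(\tau)}\max\{2^{-j},\tau\}\,\cD_{P_{2^{-j}\tau}}(f,g)\geq c\,\tau\,\cR(f)
\end{equation}
for every bounded Borel $g$.

\medskip
\noindent{\it Part 2: Uniform step sizes.}

Let $T=\min\{H,b_0H_\star\}$ and $g=\overline P_Hf$. For $\tau\leq T$ we have $\tau^2\leq b_0H_\star^2/2$, so \eqref{eq:J} gives $2^{-J}\geq\tau$. The weights in \eqref{eq:ladder} are then $2^{-j}$. Split $(0,T]$ into the intervals $(2^{-j-1}T,2^{-j}T]$, and substitute $h=2^{-j}\tau$ in the $j$th one. By \eqref{eq:two-function} and \eqref{eq:ladder},
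\begin{align*}
\norm f_{L^2(\pi)}^2-\norm{\overline P_Hf}_{L^2(\pi)}^2
&\geq\frac1H\int_0^T\cD_{P_h}(f,g)\,\df h\\
&=\frac1H\int_{T/2}^T\sum_{j\geq0}2^{-j}\cD_{P_{2^{-j}\tau}}(f,g)\,\df\tau
\geq\frac{cT^2}H\,\cR(f).
\end{align*}
Since $T\geq b_0\min\{H,H_\star\}$, this proves \eqref{eq:main-comparison}. Inequality \eqref{eq:main-gap} follows from \eqref{eq:R-variance} and the bound $1-t\geq(1-t^2)/2$.

\medskip
\noindent{\it Part 3: The distribution $\nu_\star$.}

Now let $T=b_0h_\star$ and $g=P_{\nu_\star}f$. For $\tau\leq T$, \eqref{eq:scales} gives $\tau^3\leq b_0H_\star^2/2$, and so $2^{-J}\geq\tau^2$ by \eqref{eq:J}. The weights in \eqref{eq:ladder} are thus at most $2^{-j/2}$. The density of $\nu_\star$ on $(0,h_\star)$ is $1/(2\sqrt{hh_\star})$. The same substitution as in Part~2 yields
\[
\norm f_{L^2(\pi)}^2-\norm{P_{\nu_\star}f}_{L^2(\pi)}^2
\geq\int_{T/2}^T\sum_{j\geq0}2^{-j/2}\cD_{P_{2^{-j}\tau}}(f,g)\,\frac{\df\tau}{2\sqrt{\tau h_\star}}
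\geq c\,h_\star\cR(f).
\]
Theorem~\ref{thm:optimal-law} now follows from \eqref{eq:R-variance}.
\end{proof}

\vspace{1cm}
\noindent{\LARGE\bf Appendices}

\appendix

\section{Proofs of Propositions~\ref{prop:ceiling} and~\ref{prop:nonconvex}}\label{app:hard}

\subsection{One target for all step sizes}

Rescale so that $L=1$, and let $d\geq2$. Set
\[
b=\frac{1-m}4,\qquad a=1-b,\qquad\varepsilon=\sqrt{h_\star}\leq1,\qquad u(x)=\frac a2x^2-b\varepsilon^2\cos\frac x\varepsilon .
\]
Then $\max\{m,1/2\}\leq u''\leq1$. Let $X$ have density proportional to $e^{-u}$ on $\R$, and let $Y=X-hu'(X)+\sqrt{2h}\,Z$, with $Z\sim N(0,1)$ independent of $X$. Denote the density of $(X,Y)$ by $\mu_h$. We measure its asymmetry by the Hellinger affinity
\[
\mathsf B(h)=\iint\sqrt{\mu_h(x,y)\mu_h(y,x)}\,\df x\,\df y\leq1 .
\]

\begin{lemma}\label{lem:affinity}
With $\beta$ as in Proposition~\ref{prop:ceiling}, $\mathsf B(h)^{d-1}\leq C\min\{1,(h_\star/h)^\beta\}$ for all $h>0$.
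\end{lemma}

\begin{proof}
Write $\mu_h^\top(x,y)=\mu_h(y,x)$. If $\phi(x,y)=-\phi(y,x)$, then
\[
2\E\phi(X,Y)=\iint\phi\,\Bigl(\sqrt{\mu_h}-\sqrt{\mu_h^\top}\Bigr)\Bigl(\sqrt{\mu_h}+\sqrt{\mu_h^\top}\Bigr).
\]
Cauchy--Schwarz therefore gives
\begin{equation}\label{eq:antisymmetric}
1-\mathsf B(h)\geq\frac{[\E\phi(X,Y)]^2}{2\E[\phi(X,Y)^2]} .
\end{equation}
We will also use the identity $\E[u'(X)\psi(X)]=\E[\psi'(X)]$ for smooth $\psi$ such that $\psi$ and $\psi'$ have polynomial growth. In particular, $\E[Xu'(X)]=1$ and $\E[u'(X)^2]=\E[u''(X)]\in[1/2,1]$.

\smallskip
\noindent\emph{Step 1: large steps.}
Let $h\geq8$, and define $\Theta(x,y)=(y-x+hu'(x),\,x-y+hu'(y))$. Its Jacobian matrix is symmetric, with eigenvalues at least $h/2-2\geq h/4$. Hence $\Theta$ is injective, with Jacobian determinant at least $h^2/16$. The density of $X$ is at most one, because $u(0)\leq u(x)\leq u(0)+x^2/2$. Changing variables gives
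\[
\mathsf B(h)\leq Ch^{-1/2}\iint e^{-\norm{\Theta(x,y)}^2/(8h)}\df x\,\df y\leq Ch^{-3/2}.
\]
Fix a universal $h_1\geq8$ such that $\mathsf B(h)\leq\frac12(h_1/h)^{3/2}$ for $h\geq h_1$. For those $h$, since $h_\star\geq d^{-1/2}$,
\[
\mathsf B(h)^{d-1}\leq2^{1-d}(h_1/h)^\beta\leq C(h_\star/h)^\beta .
\]

\smallskip
\noindent\emph{Step 2: a quadratic test function.}
Let $h\leq h_1$ and $\phi(x,y)=y^2-x^2$. Then $\E\phi=h^2\E[u'(X)^2]\geq h^2/2$. Since $\abs{u'(x)}\leq\abs x$ and $\E X^4\leq C$,
\[
\E\phi^2\leq\bigl\{\E[(Y-X)^4]\,\E[(Y+X)^4]\bigr\}^{1/2}\leq Ch .
\]
By \eqref{eq:antisymmetric},
\begin{equation}\label{eq:cubic}
1-\mathsf B(h)\geq ch^3,\qquad0<h\leq h_1 .
\end{equation}

\smallskip
\noindent\emph{Step 3: an oscillating test function.}
Suppose that $h_\star<d^{-1/3}$. Then $\varepsilon^2=h_\star=1/(4b\sqrt d)$ and $\varepsilon\leq d^{-1/6}\leq4b$. Let $\varepsilon^2\leq h\leq1/2$, and take
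\[
\phi(x,y)=(y-x)\left(\sin\frac x\varepsilon+\sin\frac y\varepsilon\right).
\]
We have $\E\phi^2\leq4\E[(Y-X)^2]\leq10h$. Put $T=X-hu'(X)$. Integrating first over $Z$, and then by parts in $X$, gives
\begin{align*}
\E\left[(Y-X)\sin\frac X\varepsilon\right]&=-\frac h\varepsilon\,\E\cos\frac X\varepsilon,\\
\E\left[(Y-X)\sin\frac Y\varepsilon\right]
&=e^{-h/\varepsilon^2}\,\E\left[-hu'(X)\sin\frac T\varepsilon+\frac{2h}\varepsilon\cos\frac T\varepsilon\right]\\
&=\frac h\varepsilon e^{-h/\varepsilon^2}\,\E\left[(1+hu''(X))\cos\frac T\varepsilon\right].
\end{align*}

Let $N\sim N(0,1/a)$. The law of $X$ is the law of $N$ tilted by $e^{t\cos(x/\varepsilon)}$, with $t=b\varepsilon^2\leq1/4$. At $t=0$, the mean of $\cos(x/\varepsilon)$ is positive. Its derivative in $t\in[0,1/4]$ is the tilted variance, which is at least
\[
e^{-1/2}\Var[\cos(N/\varepsilon)]=\tfrac12e^{-1/2}\bigl(1-e^{-1/(a\varepsilon^2)}\bigr)^2\geq c .
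\]
Hence $\E\cos(X/\varepsilon)\geq cb\varepsilon^2$.

Next consider $\E[(1+hu''(X))\cos(T/\varepsilon)]$. Note that $T/\varepsilon=(1-ah)X/\varepsilon-bh\sin(X/\varepsilon)$. Replacing $u''(X)$ by $a$ and $T$ by $(1-ah)X$ changes the expectation by at most $Cbh$. Replacing $X$ by $N$ then changes it by at most $Cb\varepsilon^2$, because their density ratio lies between $e^{-2b\varepsilon^2}$ and $e^{2b\varepsilon^2}$. What remains is
\[
0\leq(1+ah)e^{-(1-ah)^2/(2a\varepsilon^2)}\leq2e^{-1/(8\varepsilon^2)}\leq C\varepsilon^3\leq Cb\varepsilon^2 .
\]
The expectation is thus at most $Cbh$ in absolute value. Altogether,
\[
\abs{\E\phi}\geq bh\varepsilon\left(c-C\frac h{\varepsilon^2}e^{-h/\varepsilon^2}\right).
\]
Choose a universal $A\geq1$ so that the bracket is at least $c/2$ whenever $h\geq A\varepsilon^2$. Since $b^2\varepsilon^2=1/(16dh_\star)$, \eqref{eq:antisymmetric} yields
\begin{equation}\label{eq:linear}
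1-\mathsf B(h)\geq\frac{ch}{dh_\star},\qquad Ah_\star\leq h\leq\frac12 .
\end{equation}

\smallskip
\noindent\emph{Step 4: combining the ranges.}
The claim is trivial for $h\leq Ah_\star$, and Step~1 covers $h\geq h_1$. For $Ah_\star\leq h\leq h_1$, we show that $d[1-\mathsf B(h)]\geq ch/h_\star$. If $h_\star=d^{-1/3}$, this follows from \eqref{eq:cubic}, as $dh^3=(h/h_\star)^3$. If $h\geq1/2$, it follows from \eqref{eq:cubic} and $d\geq1/h_\star$. The remaining case is \eqref{eq:linear}. Hence $\mathsf B(h)^{d-1}\leq e^{-ch/h_\star}\leq C(h_\star/h)^\beta$ in this range.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:ceiling}(i)]
Take $U(x)=\frac m2x_1^2+\sum_{i=2}^du(x_i)$ and $f(x)=x_1$, so that $\Var_\pi(f)=1/m$. Bound the minimum of $\pi(x)q_h(x,y)$ and $\pi(y)q_h(y,x)$ by their geometric mean. The geometric mean factorizes over coordinates, giving
\[
\cE_{P_h}(f,f)\leq\frac12\mathsf B(h)^{d-1}\iint(x_1-y_1)^2\gamma(x_1,y_1)\,\df x_1\df y_1,
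\]
where $\gamma$ is the factor for the first coordinate. Its total mass is at most one. In the variables $s=(x_1+y_1)/2$ and $t=(x_1-y_1)/2$,
\[
\gamma\propto\exp\left[-\frac{2m+m^2h}4\,s^2-\frac{3+(1-mh)^2}{4h}\,t^2\right].
\]
After normalization, $t$ has mean zero and variance at most $2h/3$. Thus $\cE_{P_h}(f,f)\leq\frac43h\,\mathsf B(h)^{d-1}$. Apply Lemma~\ref{lem:affinity} and integrate against $\nu$.
\end{proof}

\subsection{Targets with sticky points}

Expanding the Gaussian densities shows that the log Hastings ratio of MALA is
\begin{equation}\label{eq:mala-ratio}
U(x)-U(y)+\frac12\ip{y-x}{\nabla U(x)+\nabla U(y)}+\frac h4\left[\norm{\nabla U(x)}^2-\norm{\nabla U(y)}^2\right].
\end{equation}
Let $a_h(x)$ be the probability that a proposal from $x$ is accepted, and put $a_\nu=\int a_h\,\nu(\df h)$. Writing the proposal as a function of $(x,Z)$ and using dominated convergence, we see that $a_\nu$ is continuous. For a ball $S$ we have $\cE_{P_\nu}(\1_S,\1_S)\leq\int_Sa_\nu\df\pi$. Shrinking $S$ to a point gives
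\begin{equation}\label{eq:sticky}
\GapR(P_\nu)\leq a_\nu(x)\qquad\text{for every }x .
\end{equation}
This argument does not use convexity.

\begin{proof}[Proof of Proposition~\ref{prop:ceiling}(ii)]
Let $s(x)=\sqrt{1+(L-m)\norm x^2}$ and $U(x)=\frac m2\norm x^2+s(x)$. The Hessian of $s$ has eigenvalues $(L-m)/s$ and $(L-m)/s^3$, so $U\in\cU(d,m,L)$. At $x=0$, the expression \eqref{eq:mala-ratio} is at most
\[
1-s(y)+\frac{s(y)^2-1}{2s(y)}\leq1-\frac{\sqrt{L-m}\,\norm y}2 .
\]
The proposal from the origin is $\sqrt{2h}\,Z$. By Tonelli's theorem,
\[
\int_0^\infty a_h(0)\,\df h\leq e\,\E\int_0^\infty e^{-\sqrt{(L-m)h/2}\,\norm Z}\df h=\frac{4e}{L-m}\E\norm Z^{-2}=\frac{4e}{(L-m)(d-2)} .
\]
The claim follows from \eqref{eq:sticky}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:nonconvex}]
Let $U$ be even. On $[0,\infty)$, let $U'$ be the continuous piecewise linear function with slopes $\pm1$ that starts from $0$ and turns successively at the values $4,2,9,3,\dots,k^2,k,\dots$. Then $U'\geq2$ on $[2,\infty)$. Consequently, $e^{-U}$ is integrable and
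\[
\sup_{x>0}\int_x^\infty e^{-U(t)}\df t\int_0^xe^{U(t)}\df t<\infty .
\]
For an even potential, this condition implies $\lambda>0$ \citep{Muckenhoupt1972}.

Let $x_k>0$ be the point where $U'$ has a local minimum with value $k$. For $0\leq t\leq k^2-k$, we have $U'(x_k-t)=k+t$. Fix $h$ and $Z$. The proposal from $x_k$ is $x_k-t_k$, where $t_k=hk-\sqrt{2h}\,Z$ lies in $[0,k^2-k]$ for large $k$. As $U$ is quadratic between the two points, \eqref{eq:mala-ratio} reduces to $\frac h4[k^2-(k+t_k)^2]$, which tends to $-\infty$. Dominated convergence gives $a_\nu(x_k)\to0$, and \eqref{eq:sticky} completes the proof.
\end{proof}

\section{Proof of Proposition~\ref{prop:overlap}}\label{app:overlap}

Fix a local potential $V=\frac12\norm\cdot^2+\Psi$ and a step size $h\leq b_0h_\star$. Write $Q=Q_h^V$, and let $r(x)$ be the rejection probability of $K_h^V$ at $x$. By \eqref{eq:scales},
\begin{equation}\label{eq:small}
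h\leq b_0,\qquad\max\{\delta^2h^2d,\ h^3d\}\leq(h/h_\star)^2\leq b_0^2 .
\end{equation}
Put $\theta=h/\sigma_h^2=1/(2-\delta h)\in[1/2,1]$, and note that $2\theta-1=\theta\delta h$. The log Hastings ratio for the proposal \eqref{eq:local-proposal} is
\begin{equation}\label{eq:local-ratio}
R(x,y)=V(x)-V(y)+\theta\ip{y-x}{\nabla V(x)+\nabla V(y)}+\frac{\theta h}2\left[\norm{\nabla V(x)}^2-\norm{\nabla V(y)}^2\right].
\end{equation}
Since $\nabla V$ is $2$-Lipschitz, Pinsker's inequality gives
\begin{equation}\label{eq:proposal-tv}
\TV(Q(x,\cdot),Q(y,\cdot))\leq\frac{(1+2h)\norm{x-y}}{2\sigma_h}\leq\frac{\norm{x-y}}{\sqrt h}.
\end{equation}
Integration by parts gives $\int\norm{\nabla V}^2\df\varpi\leq2d$. Under a $1$-strongly log-concave measure, a $1$-Lipschitz function exceeds its mean by $t$ with probability at most $e^{-t^2/2}$ \citep{BGL2014}. Therefore
\begin{equation}\label{eq:gradient-tail}
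\varpi\bigl(\norm{\nabla V}>\sqrt{2d}+2t\bigr)\leq e^{-t^2/2},\qquad\text{and so}\qquad\varpi\bigl(\norm{\nabla V}>5\sqrt d\bigr)\leq e^{-d}.
\end{equation}

\paragraph{Attribution within this appendix.}
Lemmas~\ref{lem:uniform} and~\ref{lem:tail} adapt arguments given for MALA in \citet[Appendix~B]{Qin2026a}. The modifications account for the reduced variance in \eqref{eq:local-proposal}. They also treat the quadratic part of $V$ separately, which is needed to obtain the dependence on $\delta$.

\subsection{Uniform acceptance for small steps}

\begin{lemma}\label{lem:uniform}
If $h\leq b_0H_\star^2$, then $r(x)\leq1/4$ for every $x$.
\end{lemma}

\begin{proof}
Fix $x$, and let $p=\nabla V(x)$. The proposal is $y=x+v$, where $v=\zeta-hp$ and $\zeta\sim N_d(0,\sigma_h^2I_d)$. Put
\[
\Delta=\nabla\Psi(y)-\nabla\Psi(x),\qquad D=\Psi(x)-\Psi(y)+\ip{\nabla\Psi(y)}v,\qquad w=(1-\delta)v+\Delta .
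\]
Then $\nabla V(y)=p+\delta v+w$ and $V(x)-V(y)=D+\frac12\norm v^2-\ip{\nabla V(y)}v$. Substitute these expressions into \eqref{eq:local-ratio}. The terms in $\ip pv$ cancel because $2\theta-1=\theta\delta h$. After writing $hp=\zeta-v$, the terms in $\ip vw$ cancel for the same reason. We are left with
\[
R(x,y)=D+\frac{1-\delta}2\norm v^2-\frac{\theta h}2\norm w^2-\theta\ip\zeta w .
\]
Convexity and smoothness of $\Psi$ give $D\geq\norm\Delta^2/(2\delta)$ \citep[Theorem~2.1.5]{Nesterov2004}. Also, $\frac{\theta h}2\norm w^2\leq h(1-\delta)\norm v^2+h\norm\Delta^2$. Hence
\[
R(x,y)\geq\left[\frac{\norm\Delta^2}{4\delta}-\norm\zeta\norm\Delta\right]+(1-\delta)\left[\left(\tfrac12-h\right)\norm v^2-\theta\ip\zeta v\right].
\]
The first bracket is at least $-\delta\norm\zeta^2$. Let $n$ be a unit vector with $p=\norm pn$. The second bracket equals
\[
\left(\tfrac12-h-\theta\right)\norm\zeta^2-(1-2h-\theta)\,h\norm p\ip\zeta n+\left(\tfrac12-h\right)h^2\norm p^2 .
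\]
Here $\frac12-h-\theta\geq-2h$, $\abs{1-2h-\theta}\leq\frac12$, and $\frac12-h\geq\frac14$. Minimizing over $h\norm p$ shows that this bracket is at least $-2h\norm\zeta^2-\frac14\ip\zeta n^2$. Since $1-(1\wedge e^R)\leq(-R)_+$ and $\sigma_h^2\leq2h$,
\[
r(x)\leq2\delta hd+4h^2d+h/2 .
\]
For $h\leq b_0/(\delta d)\leq b_0d^{-2/3}$, the right side is at most $3b_0<1/4$.
\end{proof}

\subsection{Girsanov comparison}

\begin{lemma}\label{lem:tail}
One has $\varpi(r>1/16)\leq Ce^{-d}+C\exp[-c(h_\star/h)^2]$.
\end{lemma}

\begin{proof}
Define $s>0$ by $1-e^{-2s}=\sigma_h^2$, and put $\chi=h/(1-e^{-s})$. Since
\[
(1-h-h^2)^2\leq1-2h\leq e^{-2s}\leq(1-h)^2,
\]
we have $s\leq2h$ and $1-h\leq\chi\leq1$. Let
\[
\df X_t=-\nabla V(X_t)\,\df t+\sqrt2\,\df B_t,\qquad X_0\sim\varpi .
\]
This process is stationary and reversible.

\smallskip
\noindent\emph{Step 1: increments.}
By time reversal, $Z_t=X_0-X_t+\int_0^t\nabla V(X_u)\df u$ has the same law as $\sqrt2B_t$. Moreover, $X_t-X_0=(\sqrt2B_t-Z_t)/2$. Convexity therefore gives, for $t\leq s$,
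\[
\E\exp\left(\frac{\norm{X_t-X_0}^2}{8s}\right)\leq\E\exp\left(\frac{\norm{B_t}^2}{4s}\right)\leq2^{d/2}.
\]
Put $\mathcal I=\int_0^s\norm{X_t-X_0}^2\df t$. Jensen's inequality in $t$ and Markov's inequality yield
\begin{equation}\label{eq:increments}
\E e^{\mathcal I/(8s^2)}\leq2^{d/2},\qquad\PP(\mathcal I>64h^2d)\leq\PP(\mathcal I>16s^2d)\leq e^{-d}.
\end{equation}

\smallskip
\noindent\emph{Step 2: change of measure.}
Define
\[
\vartheta_t=\frac{\nabla\Psi(X_t)-\nabla\Psi(X_0)+(1-\chi)\nabla V(X_0)}{\sqrt2},\qquad
M_t=\int_0^t\ip{\vartheta_u}{\df B_u},\qquad\Lambda=e^{M_s-[M]_s/2}.
\]
The quadratic variation satisfies
\begin{equation}\label{eq:qv}
[M]_s\leq\delta^2\mathcal I+2h^3\norm{\nabla V(X_0)}^2 .
\end{equation}
By \eqref{eq:gradient-tail}, \eqref{eq:increments}, and Cauchy--Schwarz, $\E e^{[M]_s/2}<\infty$. Novikov's criterion and Girsanov's theorem \citep[Chapter~VIII]{RevuzYor1999} thus apply. Under the probability measure $\Lambda\,\df\PP$, the law of $X_0$ is still $\varpi$, and
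\[
\df X_t=-\left[X_t-X_0+\chi\nabla V(X_0)\right]\df t+\sqrt2\,\df B_t',\qquad0\leq t\leq s,
\]
for a Brownian motion $B'$ independent of $X_0$. Given $X_0=x$, the solution of this linear equation at time $s$ is Gaussian. Its mean is $x-\chi(1-e^{-s})\nabla V(x)$ and its covariance is $(1-e^{-2s})I_d$. This law is exactly $Q(x,\cdot)$.

By \eqref{eq:small} and \eqref{eq:gradient-tail}--\eqref{eq:qv}, outside an event of $\PP$-probability $2e^{-d}$,
\[
[M]_s\leq64\delta^2h^2d+50h^3d\leq v:=114(h/h_\star)^2\leq\frac1{64}.
\]
The exponential martingale inequality states that $\PP(M_s\leq-t,\ [M]_s\leq v)\leq e^{-t^2/(2v)}$. Taking $t=1/128$ and using $\Lambda\geq1+M_s-[M]_s/2$, we obtain
\begin{equation}\label{eq:likelihood-tail}
p_0:=\PP\left(\Lambda<1-\tfrac1{64}\right)\leq2e^{-d}+\exp[-c(h_\star/h)^2].
\end{equation}

\smallskip
\noindent\emph{Step 3: rejection.}
Let $\mathsf S$ be the law of $(X_0,X_s)$ under $\PP$; it is symmetric. By Step~2, $\varpi(\df x)Q(x,\df y)=\Phi(x,y)\,\mathsf S(\df x,\df y)$, where $\Phi(X_0,X_s)=\E[\Lambda\mid X_0,X_s]$. The measure $\varpi(x)k_h(x,y)\df x\df y$ is the minimum of this measure and its transpose. Its density with respect to $\mathsf S$ is therefore $\min\{\Phi(x,y),\Phi(y,x)\}$. For any Borel set $S$, conditional Jensen's inequality gives
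\begin{align*}
\int_Sr\,\df\varpi
&\leq\int_{S\times\R^d}\bigl[(1-\Phi(x,y))_++(1-\Phi(y,x))_+\bigr]\,\mathsf S(\df x,\df y)\\
&\leq\E\bigl[(1-\Lambda)_+\{\1_S(X_0)+\1_S(X_s)\}\bigr]
\leq\frac{\varpi(S)}{32}+2p_0 .
\end{align*}
For $S=\{r>1/16\}$, this forces $\varpi(S)\leq64p_0$. Now apply \eqref{eq:likelihood-tail}.
\end{proof}

\subsection{Stability of the rejection probability}

\begin{lemma}\label{lem:stability}
If $\norm{\nabla V(z)}\leq5\sqrt d$ and $\norm{x-z}\leq\sqrt h$, then $r(x)\leq r(z)+2\norm{x-z}/\sqrt h$.
\end{lemma}

\begin{proof}
Fix $y$, and put $\ell=\norm{y-z}+\norm{x-z}$ and $N=\norm{\nabla V(z)}+2\ell$. The gradient of $V$ has norm at most $N$ at $x$, $y$, and $z$. Let $\widetilde\Psi=\Psi-\ip{\nabla\Psi(y)}\cdot$, so that $\nabla\widetilde\Psi(y)=0$ and $\|\nabla\widetilde\Psi\|\leq\delta\ell$ on the segment from $x$ to $z$. The trapezoidal rule is exact for the gradient of a quadratic polynomial. Hence \eqref{eq:local-ratio} can be written as
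\begin{align*}
R(x,y)={}&\left[\widetilde\Psi(x)-\widetilde\Psi(y)+\tfrac12\langle y-x,\nabla\widetilde\Psi(x)\rangle\right]
+\frac{\theta\delta h}2\ip{y-x}{\nabla V(x)+\nabla V(y)}\\
&+\frac{\theta h}2\left[\norm{\nabla V(x)}^2-\norm{\nabla V(y)}^2\right].
\end{align*}
When $x$ is replaced by $z$, the three terms change by at most $\norm{x-z}$ times $2\delta\ell$, $h(\ell+N)$, and $2hN$, respectively. Thus
\[
\abs{R(x,y)-R(z,y)}\leq(2\delta\ell+4hN)\norm{x-z}.
\]
Now let $y=Y\sim Q(z,\cdot)$. Then $\E\ell\leq5h\sqrt d+\sqrt{2hd}+\sqrt h\leq3\sqrt{hd}$ and $\E N\leq6\sqrt d$. By \eqref{eq:small},
\[
\E\abs{R(x,Y)-R(z,Y)}\leq\bigl(6\delta h\sqrt d+24\sqrt{h^3d}\bigr)\frac{\norm{x-z}}{\sqrt h}\leq\frac{\norm{x-z}}{\sqrt h}.
\]
The map $t\mapsto1\wedge e^t$ is $1$-Lipschitz with values in $[0,1]$. Consequently,
\[
r(x)\leq r(z)+\E\abs{R(x,Y)-R(z,Y)}+\TV(Q(x,\cdot),Q(z,\cdot)),
\]
and \eqref{eq:proposal-tv} finishes the proof.
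\end{proof}

\subsection{Proving Proposition~\ref{prop:overlap}}

\begin{proof}
If $h\leq b_0H_\star^2$, let $G_h=\R^d$. Otherwise let
\[
G_h=\{z:r(z)\leq1/16,\ \norm{\nabla V(z)}\leq5\sqrt d\}.
\]
In the second case, \eqref{eq:scales} gives $d\geq b_0^2(h_\star/h)^2$. Thus \eqref{eq:exceptional} follows from Lemma~\ref{lem:tail} and \eqref{eq:gradient-tail}.

Let $x$ and $y$ lie within $\sqrt h/16$ of a point $z\in G_h$. Lemma~\ref{lem:uniform} in the first case, and Lemma~\ref{lem:stability} in the second, show that $r(x),r(y)\leq1/4$. The measure $k_h(x,u)\df u$ is obtained from $Q(x,\cdot)$ by removing mass $r(x)$, and likewise at $y$. By \eqref{eq:proposal-tv},
\[
\int\min\{k_h(x,u),k_h(y,u)\}\,\df u\geq1-\TV(Q(x,\cdot),Q(y,\cdot))-r(x)-r(y)\geq\frac38 .\qedhere
\]
\end{proof}

\section{Proof of Proposition~\ref{prop:weighted}}\label{app:weighted}

A $1$-strongly log-concave measure satisfies the Gaussian isoperimetric inequality \citep{BakryLedoux1996,Caffarelli2000}. In particular, a set of measure $q\leq1/2$ has boundary measure at least $cq\sqrt{\log(1/q)}$. Let $F\geq0$ be Lipschitz with $\varpi(F>0)\leq1/2$, and put $q(s)=\varpi(F>s)$. The coarea formula then gives, for every Borel $\phi\geq0$,
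\begin{equation}\label{eq:coarea}
\int\phi(F)\norm{\nabla F}\,\df\varpi\geq c\int_0^\infty\phi(s)\,q(s)\sqrt{\log[1/q(s)]}\,\df s .
\end{equation}

\begin{proof}
Dividing $\omega$ by $B$, we may assume $B=1$. By treating separately the positive and negative parts of $F$ minus a median, it suffices to prove
\[
\int F^2\df\varpi\leq C\int\frac{\norm{\nabla F}^2}\omega\,\df\varpi
\]
when $F\geq0$ and $\varpi(F>0)\leq1/2$. Let $s_1=\sup F$. For $0<s<s_1$, the function $\ell(s)=\log[1/q(s)]$ is finite, nondecreasing, and at least $\log2$. Jensen's inequality on the set $\{F>s\}$ gives
\[
\int_{\{F>s\}}\omega\,\df\varpi\leq q(s)\log\frac2{q(s)}\leq2q(s)\ell(s).
\]
Take $\phi(s)=s/\sqrt{\ell(s)}$ on $(0,s_1)$, and $\phi=0$ elsewhere. Monotonicity of $\ell$ implies $\phi(F)^2\leq\int_0^F2s\,\ell(s)^{-1}\df s$. By Tonelli's theorem,
\[
\int\phi(F)^2\omega\,\df\varpi\leq\int_0^{s_1}\frac{2s}{\ell(s)}\int_{\{F>s\}}\omega\,\df\varpi\,\df s\leq\int_0^{s_1}4s\,q(s)\,\df s=2\int F^2\df\varpi .
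\]
For this $\phi$, the right side of \eqref{eq:coarea} equals $\frac c2\int F^2\df\varpi$. Cauchy--Schwarz on the left side now yields
\[
\frac c2\int F^2\df\varpi\leq\left(2\int F^2\df\varpi\right)^{1/2}\left(\int\frac{\norm{\nabla F}^2}\omega\,\df\varpi\right)^{1/2},
\]
which is the required inequality.
\end{proof}

\section{Proof of Lemma~\ref{lem:lipschitz}}\label{app:lipschitz}

\begin{proof}
Add a constant to $f$ so that $0\leq f-\eta\leq f+\eta\leq M$ for some $M<\infty$. For $s\in[0,M]$, define
\[
A_s=\{f-\eta>s\},\qquad d_s(x)=\operatorname{dist}(x,A_s),\qquad u_s(x)=\left(1-\frac{2d_s(x)}{\rho(x)}\right)_+,
\]
with $u_s=0$ if $A_s$ is empty. The function $u_s(x)$ is monotone in $s$ and continuous in $x$, hence jointly measurable. Set $F=\int_0^Mu_s\,\df s$.

If $s<f(x)-\eta(x)$, then $u_s(x)=1$. If $s\geq f(x)+\eta(x)$, every $y\in A_s$ satisfies $f(y)-f(x)>\eta(x)+\eta(y)$. The hypothesis then forces $\norm{x-y}>\rho(x)/2$, so $u_s(x)=0$. It follows that $f-\eta\leq F\leq f+\eta$.

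Suppose that $u_s(x)<u_s(y)$. Then $2d_s(y)<\rho(y)$, and
\[
u_s(y)-u_s(x)\leq\frac{2[d_s(x)-d_s(y)]}{\rho(x)}+\frac{2d_s(y)}{\rho(y)}\cdot\frac{\rho(y)-\rho(x)}{\rho(x)}\leq\frac{3\norm{x-y}}{\rho(x)} .
\]
Thus the functions $u_s$ are uniformly Lipschitz, $F$ is Lipschitz, and $\norm{\nabla u_s}\leq3/\rho$ wherever the gradient exists. That gradient vanishes at points where $u_s$ equals $0$ or $1$, because these are extreme values.

By the theorems of Rademacher and Fubini, for almost every $x$, the function $u_s$ is differentiable at $x$ for almost every $s$. At such an $x$, dominated convergence gives $\nabla F(x)=\int_0^M\nabla u_s(x)\,\df s$. Only those $s$ with $\abs{s-f(x)}\leq\eta(x)$ contribute. Therefore $\norm{\nabla F(x)}\leq6\eta(x)/\rho(x)$.
\end{proof}

\end{document}
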